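# Quadratic differentials with prescribed singularities and holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendron and Tahar determined the residues of meromorphic quadratic differentials with prescribed zeros and poles. Residues record the holonomy of the flat structure around the poles; here we prescribe the holonomy along every loop. When some pole has order at least three, a representation with infinite image is realized in a connected component of a stratum as soon as its residues are. Explicit inequalities decide whether a representation with finite image is realized in the stratum. When all poles are double, the residues are again the only obstruction, apart from finitely many dihedral representations per stratum, up to scale and marking. For those, the question is equivalent to a Hurwitz existence problem. We give applications to branched covers and to differentials of finite area.

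## 1. Introduction

Let $\xi$ be a meromorphic quadratic differential on a compact Riemann surface. Away from its singularities, $\xi=dz^2$ in a coordinate $z$ that is unique up to the group
$$G=\{z\mapsto \pm z+c : c\in\mathbb C\}.$$
Continuing $z$ along loops defines the *holonomy* of $\xi$, a representation with values in $G$. The differential is *primitive*, that is, not the square of an abelian differential, exactly when its holonomy contains a half-turn $z\mapsto c-z$. Around a pole of even order the holonomy is a translation $z\mapsto z+r$, and $r^2$ is the *residue* there.

Gendron and Tahar [GT] found all configurations of residues that occur in a given stratum. This prescribes the holonomy around the poles only. We consider all loops at once:

> *Which representations are holonomies of quadratic differentials with given orders of zeros and poles?*

### 1.1. Definitions

Let $\mu=(a_1,\dots,a_n;-b_1,\dots,-b_p)$ have sum $4g-4$, with $a_i\ge -1$, $a_i\neq0$ and $b_j\ge2$. As in [GT], the $a_i$ are the orders of the *zeros* and the $b_j$ those of the *poles*, and $\{a\}^k$ denotes $k$ copies of $a$. The stratum of primitive differentials of type $\mu$ is $\Omega^2\mathcal M_g(\mu)$. We assume $p\geq1$ unless stated otherwise.

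Fix a closed oriented surface $S$ of genus $g$ with one marked point for each entry of $\mu$. A representation $\rho$ in $G$ of the fundamental group of the complement of these points is *admissible* if its image contains a half-turn and it sends a small loop

- around a singularity of odd order to a half-turn;
- around a zero of even order to the identity;
- around a pole of even order to a translation $z\mapsto z+r_j$, with $r_j\ne0$ if the pole is double.

It is *realized* in a connected component $\mathcal C$ of the stratum if it is conjugate to the holonomy of a differential of $\mathcal C$, for some orientation-preserving marking by $S$ that respects the orders. The translations in the image of $\rho$ form its *period group*. This group is zero exactly when the image is finite.

Let $\iota$ be the number of odd entries of $\mu$, and put
$$h=g-1+\iota/2 .$$
Once the residues are fixed, the holonomy still depends on $2h$ complex parameters. For $h=0$ our question is therefore the one solved in [GT] (see Section 2.1). For $h\geq1$, their answer about residues is as follows.

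**Theorem 1.1** ([GT, Theorems 1.1–1.3]). *If $h\ge1$, the stratum is nonempty. Each of its components attains every configuration of residues that is nonzero at the double poles, except the following ones, which are not attained. Here $s\ge2$ is even.*

- *(E1) All residues zero in $\Omega^2\mathcal M_1(s-1,s+1;\{-4\}^{s/2})$.*
- *(E2) All residues equal in $\Omega^2\mathcal M_1(s-1,s+1;\{-2\}^{s})$.*
- *(E3) Residue zero in the component of rotation number $1$ of $\Omega^2\mathcal M_1(3,3;-6)$.*

### 1.2. Strata with a pole of order at least three

Theorem 1.1 provides some holonomy with the given residues. Our main result provides all those with infinite image.

**Theorem 1.2.** *Let $\mathcal C$ be a component of a stratum with some $b_j\ge3$. An admissible representation with infinite image is realized in $\mathcal C$ if and only if its residues are attained in $\mathcal C$. For $h\ge1$ the only exceptions are therefore (E1) and (E3).*

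Representations with finite image meet further obstructions.

**Theorem 1.3.** *Let $\rho$ be admissible with finite image, and put $d=\sum_j(b_j-2)$. Then $\rho$ is realized in $\Omega^2\mathcal M_g(\mu)$ if and only if*
$$\sum_{a_i\ \mathrm{odd}}(a_i+2)\le d\qquad\text{and}\qquad a_i<2d/\delta\ \text{ for every even } a_i .$$
*Here $\delta=1$, unless $g=0$ and the first inequality is an equality. In that case $\delta$ is the greatest common divisor of all the $b_j-2$ and the odd $a_i+2$.*

These two theorems determine the holonomies of every stratum with a pole of order at least three.

### 1.3. Strata whose poles are all double

Call $\rho$ *dihedral* if its period group is infinite cyclic. After scaling and conjugation, its image is then
$$D=\{z\mapsto\pm z+k: k\in\mathbb Z\},$$
and its *degree* is the integer $d=\sum_j|r_j|$. An odd zero with holonomy $z\mapsto k-z$ has *colour* $k \bmod 2$.

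**Theorem 1.4.** *Suppose that all poles are double. There is an integer $d_0(\mu)$ with the following property. An admissible representation that is not dihedral, or is dihedral of degree at least $d_0(\mu)$, is realized in a component $\mathcal C$ if and only if its residues are attained in $\mathcal C$. For $h\ge1$ the only exception is therefore (E2).*

By Proposition 3.1, this leaves finitely many representations up to scale and marking. To describe them, let $I_0,I_1$ be the sets of odd zeros of each colour, and consider the inequalities
$$\sum_{i\in I_k}(a_i+2)\le d\quad(k=0,1),\qquad a_i<2d\ \text{ for every even }a_i. \tag{1.1}$$
When they hold, complete $(a_i+2)_{i\in I_k}$ by parts equal to $2$ to a partition $\lambda^k$ of $d$; the parities always allow this. Call a meromorphic function $F$ *primitive* if it is neither $(F_1+1/F_1)/2$ nor $\pm\mathrm{Ch}_k(F_1)$, where $F_1$ is meromorphic and $\mathrm{Ch}_k$ is the Chebyshev polynomial of degree $k\ge2$.

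**Theorem 1.5.** *Suppose that all poles are double, that $h\ge1$, and that $\rho$ is admissible and dihedral of degree $d$.*

*(i) The representation $\rho$ is realized in the stratum if and only if (1.1) holds and there is a primitive function $F$ of degree $d$, on a connected surface, with the following ramification. Its profiles over $1,-1,\infty$ are $\lambda^0,\lambda^1,(|r_j|)$. Its other critical points have local degrees $a_i/2+1$, one for each even zero.*

*(ii) Condition (1.1) is sufficient if $g\ge1$ and $\sum_{a_i\ \mathrm{odd}}a_i\le 4g-4$, and in particular if there is no odd zero. It is also sufficient if $d$ is prime.*

Condition (1.1) is not always sufficient (Remark 6.1). When there is no even zero and the $r_j$ are coprime, part (i) is a classical Hurwitz existence problem with three branch points. That problem is open in general (see [LSXYZ]). We do not solve it, and we give no explicit value of $d_0(\mu)$.

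### 1.4. Applications

**Branched covers.** Theorem 1.4 settles the following Hurwitz problems in large degree.

**Corollary 1.6.** *Fix $g\ge0$, $s\ge1$ and two lists of positive odd integers, with at least four entries in total if $g=0$ and at least two otherwise. Consider triples of partitions of $d$ that satisfy the Riemann–Hurwitz formula for genus $g$, in which the first two are these lists completed by $2$'s and the third has $s$ parts. For $d$ large, such a triple is realized by a branched cover of the sphere, unless $s$ is even, the odd entries are $s+1$ and $s+3$, and the parts of the third partition are all equal.*

**Finite area.** When there is no pole, a representation has a *volume*, defined in Section 7.2. For a holonomy it is twice the area.

**Theorem 1.7.** *Let $\mathcal C$ be a component of a stratum with $p=0$ and $h\ge3$. An admissible representation whose period group is not a lattice is realized in $\mathcal C$ if and only if its volume is positive.*

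We do not treat lattices, or the case $h=2$, in finite area.

### 1.5. Relation to other work

For holomorphic abelian differentials, the question was answered by Haupt [Hau] and Kapovich [Kap], and in each stratum by Le Fils [LF1] and Bainbridge–Johnson–Judge–Park [BJJP]. For meromorphic abelian differentials it was answered by Chenakkod–Faraco–Gupta [CFG], and in each component by Chen–Faraco [CF], who name the quadratic case as a further direction. Le Fils [LF2] treats branched projective structures on closed surfaces. This covers finite-area strata with only even zeros, without separating components. Recent work on the residue map counts its finite fibres [CGPT] and proves that it is a stratified fibration [CMST]; it does not prescribe the other periods.

The idea of combining openness with the dynamics of the mapping class group is Kapovich's, and Section 7.2 adapts his use of Ratner's theorem. Our spines are a form of Boissy's infinite zippered rectangles [Boi], and the reduction to horizontal saddle connections is used throughout [GT]. Proposition 3.1 has an analogue for finite dihedral groups in [CLP]. Theorem 1.1 is an input to our proofs.

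### 1.6. Organization of the paper

Section 2 reduces the problem to real cohomology classes. Section 3 shows that their mapping class group orbits are well distributed, and Section 4 constructs large balls of realized classes for these orbits to meet. Section 5 treats strata with a pole of order at least three, and Section 6 those with only double poles. Section 7 proves the applications.

## 2. Background and toolbox

### 2.1. Period classes

The linear part of an admissible representation is a nontrivial character $\epsilon$ with values in $\{\pm1\}$ and prescribed values around the marked points. The pure mapping class group permutes these characters transitively. If $\iota>0$, this is because pushing an odd point along a loop changes $\epsilon$ by the dual class modulo $2$. If $\iota=0$, it is because $\mathrm{Sp}(2g,\mathbb Z/2)$ is transitive on nonzero vectors. We therefore fix $\epsilon$.

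Let $\hat S\to S$ be the corresponding branched double cover, with involution $\tau$. Let $\hat S^\circ$ be the complement of the preimages of the $q$ poles of even order. Consider the anti-invariant cohomology spaces
$$H=H^1(\hat S^\circ;\mathbb R)^-\ \supset\ V=H^1(\hat S;\mathbb R)^- .$$
The space $V$ has dimension $2h$ and carries the symplectic intersection form $\langle\,,\rangle$.

Restriction to $\ker\epsilon$ identifies a conjugacy class of admissible representations with a *period class* $\chi\in H\otimes\mathbb C$, defined up to sign. Its period group is $\chi(H_1(\hat S^\circ;\mathbb Z))$.

Evaluation on a chosen lift of a loop around each even pole gives the *residue vector*. This is a surjection $r\colon H\to\mathbb R^q$ with kernel $V$, and we write $H_r$ for its fibres. A fixed norm on $V$ gives a metric on each fibre. On $\mathbb R^q$ we use the maximum norm.

Let $\Gamma$ be the group of lifts to $\hat S$ of the pure mapping classes that preserve $\epsilon$. The set of classes realized in a component is invariant under $\Gamma$ and $\mathbb C^*$.

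**Lemma 2.1.** *For each $j$, some element of $\Gamma$ changes the sign of $r_j$, preserves the other entries of $r$, and acts trivially on $V$.*

*Proof.* Push the pole along a loop on which $\epsilon=-1$, and lift the isotopy to $\hat S$. The resulting map exchanges the two preimages of this pole and fixes those of the other poles. It is isotopic to the identity of $\hat S$. ∎

If $h=0$, the residues therefore determine the $\Gamma$-orbit of $\chi$. This proves Theorems 1.2 and 1.4 in that case.

### 2.2. Spines

A *spine* of type $\mu$ is a graph embedded in $S$, whose vertices are the zeros and whose faces are discs containing one pole each. It comes with $b-2$ disjoint *rays* in the face of each pole of order $b$, joining the pole to vertices. We require that $a+2$ half-edges and rays meet at a zero of order $a$. The rays cut a face with $b\ge3$ into $b-2$ *sectors*. The face of a double pole counts as one sector.

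Give each edge $e$ a complex length $\ell_e$ with positive real part, and build a surface as follows.

- For $b\ge3$, replace each sector by the part of the plane above a broken line. The line consists of a horizontal half-line, the vectors $\ell_e$ of the successive boundary edges, and another horizontal half-line.
- For $b=2$, take the half-cylinder above the periodic broken line formed by the boundary edges.
- Glue these pieces by half-turns along the edges and rays.

The result is a quadratic differential of type $\mu$. Its connected component does not depend on the lengths, and we say that the spine lies in this component. It is a square exactly when the sectors can be given signs so that every edge and ray separates opposite signs. At an even pole, $\pm r_j$ is the alternating sum, over the sectors, of the total length of their boundary edges.

We always move a primitive spine by a homeomorphism so that its linear part is $\epsilon$. Its period class is then given by the complexification of a linear map $\mathrm{per}\colon\mathbb R^{\mathcal E}\to H$, where $\mathcal E$ is the set of edges.

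**Lemma 2.2.** *(i) The map $\mathrm{per}$ is surjective.*

*(ii) Suppose that a differential, primitive or not, has a zero and a pole, and that all its $r_j$ are real. Then a spine in the same component, with positive real lengths, has the same $r_j$.*

*Proof.* (i) The complement in $\hat S$ of the preimages of all poles retracts onto the preimage of the graph. The length vectors are the anti-invariant $1$-cochains of this lifted graph. They surject onto its anti-invariant cohomology, which is $H$.

(ii) Only countably many directions contain saddle connections. After a shear fixing the real axis, which preserves the $r_j$, none is vertical. The vertical foliation then has no ring or spiral domain, since such a domain would be bounded by saddle connections. Hence the vertical separatrices cut the surface into strips and half-planes, with one zero on each boundary line [Str].

Take as edges the saddle connections crossing the strips, and as rays the horizontal half-lines issuing from the zeros into the half-planes. This presents the surface by a spine with complex lengths of positive real part. Now replace the lengths by their real parts. ∎

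Fix a component $\mathcal C$. Let $U\subset H$ be the set of classes $\pm\mathrm{per}(\ell)$, for all spines in $\mathcal C$ and all positive real lengths, and put $U_r=U\cap H_r$. The set $U$ is invariant under $\Gamma$ and $\mathbb R^*$. By Lemma 2.2(i) it is open, and the imaginary part of the period class of a spine can be chosen freely. This gives our basic reduction.

**Corollary 2.3.** *A class $\chi$ is realized in $\mathcal C$ if the $\Gamma$-orbit of $\mathrm{Re}(t\chi)$ meets $U$ for some $t\in\mathbb C^*$.*

### 2.3. Quoted results

We write $\#\lambda$ for the number of parts of a partition $\lambda$.

**(A) Components** ([CG]; see [GT, §7.1]). Strata of genus zero are connected. In genus one, components are distinguished by the rotation number. This is the greatest common divisor of the orders and of the indices, counted in half-turns, of a symplectic basis of loops. It is odd for primitive differentials. For $g\ge2$, a disconnected stratum has either one pole or two poles of the same odd order. In particular, *a stratum with a double pole and at least one other pole is connected.*

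**(B) Abelian residues** ([GT1, Theorem 1.1]). A stratum of meromorphic abelian differentials of positive genus attains every residue tuple that has sum zero and is nonzero at the simple poles.

**(C) Functions with two prescribed fibres** ([CFG, Theorem D], which rests on [GT1] in genus zero). Let $\lambda,\nu$ be partitions of $d$. Let $m_i\ge1$ satisfy $\sum m_i=2g'-2+\#\lambda+\#\nu$ with $g'\ge0$. Put $\delta=\gcd(\lambda,\nu)$ if $g'=0$, and $\delta=1$ otherwise. If all $m_i<d/\delta$, there is a function $f$ on a connected surface of genus $g'$ such that:

- its zeros and poles have multiplicities $\lambda$ and $\nu$;
- its other critical points have local degrees $m_i+1$;
- the periods of $df/(2\pi i f)$ generate $\delta\mathbb Z$.

Indeed, apply the cited theorem to the residues $\lambda/\delta,-\nu/\delta$, and exponentiate $2\pi i\delta$ times a primitive of the resulting form.

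**(D) Products of permutations** ([EKS, §4]). Let $\lambda^0,\lambda^1$ be partitions of $d$, and put $\kappa=d-\#\lambda^0-\#\lambda^1$. There are permutations of these cycle types whose product has

- $-\kappa$ cycles, if $\kappa<0$;
- one cycle, if $\kappa>0$ is odd;
- type $(d-1,1)$, if $\kappa\ge0$ is even, except that the type is $(d/2,d/2)$ when all parts of $\lambda^0$ and $\lambda^1$ equal $2$.

## 3. Orbits of the mapping class group

In this section $h\ge1$, and $p=0$ is allowed.

### 3.1. Twists and coordinates

A *curve* is an oriented simple closed curve $c$ that avoids the marked points and has $\epsilon(c)=1$, together with a lift $\hat c$. Write $u(c)=u(\hat c)$, and let $v_c\in V$ be Poincaré dual to $\hat c-\tau\hat c$. With suitable sign conventions, $u(c)=\frac12\langle u,v_c\rangle$ for $u\in V$, and the Dehn twist along $c$ acts on $H$ by
$$T_c(u)=u+u(c)\,v_c .$$

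Two disjoint curves $c,c'$ bound, with a third curve $c''$, a pair of pants without marked points. Choose orientations and lifts with $\hat c''=\hat c+\hat c'$ in homology. Then $T_{c''}T_c^{-1}T_{c'}^{-1}$ acts by
$$\Phi_{c,c'}(u)=u+u(c)\,v_{c'}+u(c')\,v_c .$$
Other choices replace this map by its inverse at worst, so it always comes from $\Gamma$.

A small loop $P_j$ around an even pole has $v_{P_j}=0$, so $\Phi_{c,P_j}(u)=u+r_j(u)v_c$. If $L$ denotes the group generated by all the $v_c$, it follows that
$$u+r_j(u)L\subset\Gamma u . \tag{3.1}$$

Choose standard handle curves $A_i,B_i$, and take for $\epsilon$ the following standard character.

- If $\iota>0$, let $\epsilon$ be trivial on all handle curves and put $g_0=g$. Arrange the odd points in a row, in a disc disjoint from the handles. For $1\le k\le\iota-2$, let $Y_k$ surround the $k$-th and $(k+1)$-th odd points.
- If $\iota=0$, let $\epsilon$ be nontrivial on $A_g$ only, and put $g_0=g-1$.

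Put $\alpha_i=u(A_i)$ and $\beta_i=u(B_i)$ for $i\le g_0$, and $y_k=u(Y_k)$. The standard presentation of the fundamental group shows that $(\alpha,\beta,y,r)$ are coordinates on $H$. It also shows that they generate the period group, together with $u(B_g)$ when $\iota=0$.

The vector $v_{A_i}$ has the single nonzero coordinate $\beta_i=\pm1$, and $v_{B_i}$ has the single nonzero coordinate $\alpha_i=\pm1$. The nonzero coordinates of $v_{Y_k}$ are $y_{k\pm1}=\pm2$. Since $\iota-2$ is even, the $v_{Y_k}$ generate the subgroup $2\mathbb Z^{\iota-2}$ of the $y$-coordinates. In particular $L$ is a lattice in $V$. When $\iota=0$ we have $v_{B_g}=0$.

### 3.2. Integral classes

**Proposition 3.1.** *Two classes in $H$ with period group $\mathbb Z$, the same residue vector and the same $y \bmod 2$ lie in one $\Gamma$-orbit. Consequently a dihedral representation is determined, up to marking and conjugation, by the $|r_j|$ and the colours.*

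*Proof.* The second assertion follows from the first and Lemma 2.1, because $y_k$ is even exactly when the two points inside $Y_k$ have the same colour. All the moves below preserve $r$ and $y\bmod 2$.

*Case $g_0\ge1$.* Mapping classes supported on the first $g_0$ handles act on $(\alpha,\beta)$ through $\mathrm{Sp}(2g_0,\mathbb Z)$ and fix the other coordinates. Let $c$ be some $Y_k$, some $P_j$, or $B_g$ when $\iota=0$. The move $\Phi_{A_1,c}$ adds $\pm u(c)$ to $\beta_1$ and adds $\alpha_1v_c$ to $u$.

These moves can make $(\alpha,\beta)$ nonzero. Let $m$ be the least positive value of $\gcd(\alpha,\beta)$ that they can reach, and arrange that $(\alpha,\beta)=(m,0,\dots,0)$. The move $\Phi_{A_1,c}$ turns this gcd into $\gcd(m,u(c))$. By minimality $m$ divides every $u(c)$, hence every period, so $m=1$.

Now $\Phi_{A_1,Y_k}^{\pm1}$ followed by a power of $T_{A_1}$ adds $\pm v_{Y_k}$ and changes nothing else. So $y$ can be changed by any even vector.

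*Case $g_0=0$.* Then $g=0$ and $y\in\mathbb Z^{2h}$. By A'Campo's theorem [A'C], the pure braids of the first $2h+1$ odd points act on $y$ through the full level-two subgroup of $\mathrm{Sp}(2h,\mathbb Z)$. That subgroup is transitive on the primitive vectors in a given class modulo $2$.

Put $R=\gcd(r_j)$, so that $\gcd(y,R)=1$. By (3.1) we may add to $y$ any element of $2R\mathbb Z^{2h}$. Recall that, since $2h\ge2$, an integer vector whose gcd is prime to $N$ is congruent modulo $N$ to a primitive vector.

If $y\not\equiv0 \pmod 2$, then $\gcd(y,2R)=1$, so we can make $y$ primitive, and we are done. If $y\equiv0\pmod 2$, then $R$ is odd and $y/2$ can be changed by any element of $R\mathbb Z^{2h}$. We first make $y/2$ congruent to $(1,0,\dots,0)$ modulo $2$, then make it primitive without changing this class. Finally we send it to $(1,0,\dots,0)$. ∎

### 3.3. Density of orbits

Let $V_{\mathbb Z}$ be the lattice of classes in $V$ with integral periods. Fix a curve $c_0$ with $v_{c_0}\neq0$, and write $v_{c_0}=n_0v$ with $v\in V_{\mathbb Z}$ primitive.

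**Lemma 3.2.** *For every primitive $w\equiv v\pmod{2V_{\mathbb Z}}$ there is a curve $c$ with $v_c=n_0w$. The directions of these vectors are dense in $\mathbb P(V)$.*

*Proof.* By Proposition 3.1, $w\in\Gamma v$, and $\Gamma$ permutes the $v_c$. For density, let $x\in V_{\mathbb Z}$ be not proportional to $v$. Choose an integral linear form $\varphi$ with $\varphi(x)=0$ and $\varphi(v)\ne0$. The vectors $v+2k\varphi(v)x$ are images of $v$ under unimodular maps, so they are primitive. They are congruent to $v$, and their directions tend to that of $x$. ∎

**Lemma 3.3.** *The orbit of any nonzero $u\in V$ meets every nonempty open $\mathbb R^*$-invariant subset of $V$.*

*Proof.* By Lemma 3.2, choose $v_c$ in this subset with $\langle u,v_c\rangle\ne0$. The direction of $T_c^k(u)$ tends to that of $v_c$. ∎

**Lemma 3.4.** *For every $\eta>0$ there is an integer $M$ with the following property. If $|r(u)|=1$ and the period group of $u$ is not contained in $\frac1M\mathbb Z$, then $\Gamma u$ meets every ball of radius $\eta$ in $H_{r(u)}$.*

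*Proof.* Choose a line whose image in the torus $V/L$ is dense. Every nearby line has $\eta/2$-dense image. By Lemma 3.2 there are thus curves $c_1,\dots,c_{2h}$ such that the vectors $v_i=v_{c_i}$ form a basis of $V$ and each $\mathbb Rv_i+L$ is $\eta/2$-dense in $V$. Choose $N$ with $\|v_i\|/N<\eta/2$ for all $i$.

Let $t$ be $u(c_i)$ or one of the $r_j(u)$. Some $r_j(u)$ equals $\pm1$, so the twist $T_{c_i}$ and (3.1) give
$$u+(\mathbb Zt+\mathbb Z)v_i+L\subset\Gamma u .$$
If $t$ is not a rational number of denominator at most $N$, then $\mathbb Zt+\mathbb Z$ is $1/N$-dense in $\mathbb R$, and the conclusion follows.

Otherwise all the $u(c_i)$ and $r_j(u)$ lie in $\frac1{N!}\mathbb Z$. These numbers form a rational coordinate system on $H$. So all periods of $u$ lie in $\frac1M\mathbb Z$, for some $M$ depending only on $N$ and the $c_i$. ∎

## 4. Large balls of realized classes

Fix a component $\mathcal C$ with $h\ge1$. Call $r\in\mathbb R^q$ *allowed* if the residues $r_j^2$ are attained in $\mathcal C$. By Theorem 1.1, this means that $r$ is nonzero at the double poles and is not in case (E1), (E2) or (E3).

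**Proposition 4.1.** *Suppose either that some $b_j\ge3$ and $r^0=0$, or that all poles are double and $r^0\in\mathbb R^q$ is nonzero. There is $\eta>0$ such that $U_r$ contains a ball of radius $\eta$ in $H_r$ for every allowed $r$ with $|r-r^0|<\eta$.*

The vector $r^0$ need not be allowed. We will obtain it from a spine in which some edges have length zero.

**Lemma 4.2.** *Take a spine in $\mathcal C$ and lengths $\ell^0\in\mathbb R_{\ge0}^{\mathcal E}$. Suppose that for each edge with $\ell^0_e=0$ there is a linear form $\varphi_e$ such that $\ell_e=\varphi_e(r(\mathrm{per}\,\ell))$ for all $\ell$. Then there is $\eta>0$ such that $U_r$ contains a ball of radius $\eta$ whenever $|r-r(\mathrm{per}\,\ell^0)|<\eta$ and all $\varphi_e(r)>0$.*

*Proof.* Consider the open set of all $\ell$ that are positive wherever $\ell^0$ is. By Lemma 2.2(i) its image is a neighbourhood of $\mathrm{per}(\ell^0)$. This image contains a ball of fixed radius in every nearby fibre $H_r$. If all $\varphi_e(r)>0$, the remaining lengths are positive too. ∎

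*Proof of Proposition 4.1.* By Lemma 2.1, changing the signs of entries of $r$ changes $U_r$ by an isometry. We may therefore choose these signs freely.

Let $J$ be the set of double poles at which $r^0$ vanishes. At least one pole lies outside $J$. If $J\ne\emptyset$, the stratum is connected by (A), so any primitive spine of type $\mu$ lies in $\mathcal C$.

To *attach a petal* to a spine is to draw a small loop in a corner at a vertex and put a new double pole inside it. This raises the order of the vertex by $2$. The length of the loop is $\pm r_j$ for the new pole.

**Step 1: removing the poles of $J$.** The degree formula gives
$$\sum_i\lceil a_i/2\rceil=h+g-1+\sum_j\lfloor b_j/2\rfloor\ \ge\ |J|+1. \tag{4.1}$$
So we can choose integers $t_i\ge0$ with sum $|J|$ such that $a_i'=a_i-2t_i\ge-1$. Let $\mu'$ be obtained by deleting the poles of $J$, replacing $a_i$ by $a_i'$, and omitting entries equal to zero. It has the same $g$ and $h$ as $\mu$.

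Suppose that the residues given by $r^0$ outside $J$ are attained in some component of the stratum of $\mu'$. If $J=\emptyset$, we require this component to be $\mathcal C$. Lemma 2.2(ii) then gives a spine with these residues and positive lengths. Subdivide an edge to create the omitted vertices of order zero, and attach $t_i$ petals of length zero at the $i$-th vertex. Lemma 4.2 applies to this spine, with $\varphi_e=\pm r_j$ for the petals, and proves the proposition.

**Step 2: the cases left.** By Theorem 1.1, Step 1 can fail in only two ways. The first is that $J=\emptyset$ and $\mathcal C$ is the component in (E3). The second is that, for every choice of the $t_i$, the type $\mu'$ and the vector $r^0$ are as in (E1) or (E2), for some even $s\ge2$.

Consider the second way. If $\mu$ had an even zero, (4.1) would let us keep its order positive, and $\mu'$ would not be exceptional. So $\mu$ has just two zeros, of odd orders $a_1\le a_2$, with $a_1+a_2=2s+2|J|$. If $a_2\ge s+3$, we could take $a_2'=\min(a_2,2s+1)\ge s+3$ and $a_1'=2s-a_2'$, and again $\mu'$ would not be exceptional. Hence $a_2\le s+1$, which leaves
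$$J=\emptyset,\ (a_1,a_2)=(s-1,s+1)\qquad\text{or}\qquad |J|=1,\ (a_1,a_2)=(s+1,s+1).$$

**Step 3: construction in these cases.** By (B), take an abelian differential of genus one with a single zero, of the following kind:

- for (E1), type $(s;\{-2\}^{s/2})$ with zero residues;
- for (E2), type $(s;\{-1\}^s)$, with periods $\gamma$ around half of the poles and $-\gamma$ around the others, where $\gamma$ is the common value of $|r_j^0|$ outside $J$;
- for (E3), type $(3;-3)$.

By Lemma 2.2(ii), its square gives a spine with one vertex, positive lengths and the same residues. Give signs to its sectors, so that the corners at the vertex alternate in sign.

Choose two positive corners separated by $s$ half-edges and rays, or by four in case (E3). Split the vertex at these corners into two vertices joined by a new edge $e_0$. Their orders are $(s-1,s+1)$, or $(3,3)$ in case (E3). If $|J|=1$, attach a petal in a negative corner at the vertex of order $s-1$, and give its face the positive sign. Give the new edges length zero.

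This spine has type $\mu$, and it is primitive because it has odd zeros. It lies in $\mathcal C$. Indeed, the stratum is connected by (A), except in case (E3). There the abelian differential has rotation number $1$ [Boi], so some loop has index prime to $3$. Splitting the vertex does not change that index.

For each face, let $\tilde r_j=\pm r_j$ be the signed sum of the boundary lengths of its sectors. Every edge other than $e_0$ separates opposite signs, while $e_0$ has two positive sides. Hence
$$\sum_j\tilde r_j=2\ell_{e_0}.$$
The length of the petal, if there is one, is its own $\tilde r_j$. So Lemma 4.2 applies, and it remains to make these forms positive for a given allowed $r$ near $r^0$.

Take $\tilde r_j=|r_j|$ at the petal and at all poles of order at least three. In case (E2), assign the $s/2$ largest $|r_j|$ outside $J$ to the positive faces and the others to the negative faces. There are finitely many such assignments, so one $\eta$ serves for all of them.

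Then $\sum\tilde r_j\geq0$. Equality requires $J=\emptyset$, and moreover $r=0$ in cases (E1) and (E3), or all $|r_j|$ equal in case (E2). These vectors are not allowed. ∎

## 5. Differentials with a pole of order at least three

### 5.1. Infinite holonomy

*Proof of Theorem 1.2.* We may assume $h\ge1$. Let $\chi\ne0$ be a period class whose residues are attained in $\mathcal C$. The period group is countable, so we can choose $t\in\mathbb C^*$ such that $z\mapsto\mathrm{Re}(tz)$ is injective on it. Then $u=\mathrm{Re}(t\chi)$ is nonzero and $r=r(u)$ is allowed. By Corollary 2.3, it suffices to show that $\Gamma u$ meets $U$.

If $r=0$, Proposition 4.1 shows that $U_0$ is nonempty. It is open in $V$ and $\mathbb R^*$-invariant, so Lemma 3.3 applies.

If some $r_j\ne0$, apply Proposition 4.1 to $\theta r$ for small $\theta>0$. The set $U_r=\theta^{-1}U_{\theta r}$ contains a ball of radius $\eta/\theta$. For $\theta$ small enough, this ball meets the translated lattice $u+r_jL$, which lies in $\Gamma u$ by (3.1). ∎

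### 5.2. Finite holonomy

*Proof of Theorem 1.3.* Suppose that $\xi$ has holonomy $\{z\mapsto\pm z\}$. Then $f=z^2$ is a meromorphic function and $\xi=df^2/4f$. The poles of $f$ have orders $b_j-2$, so its degree is $d$. At an odd zero of $\xi$, it vanishes to order $a_i+2$. At an even zero, its local degree is $a_i+2$ if it vanishes and $a_i/2+1$ otherwise. This gives the inequalities with $\delta=1$.

If $g=0$ and the first inequality is an equality, then $f$ vanishes only at the odd zeros, and so $f=f_1^\delta$. The local degree at an even zero is then at most $\deg f_1=d/\delta$. This proves necessity.

Conversely, assume the inequalities. Since $\iota$ is even, we can complete the odd $a_i+2$ by $2$'s to a partition $\lambda$ of $d$. Put $\nu=(b_j-2)_j$. The degree formula becomes
$$\sum_{a_i\ \mathrm{even}}a_i/2=2g-2+\#\lambda+\#\nu .$$
If $g=0$, then $\iota>0$, so $\lambda$ or $\nu$ has an odd part and $\gcd(\lambda,\nu)$ is the $\delta$ of the statement. Thus (C), with $m_i=a_i/2$, gives a function $f$ for which $\xi=df^2/4f$ has type $\mu$.

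This differential is primitive. That is clear if $\iota>0$. If $\iota=0$, then $g\ge1$, so the periods of $df/(2\pi if)$ generate $\mathbb Z$ and $f$ is not a square. Finally, both $\xi$ and $\rho$ have period class zero. ∎

**Remark 5.1.** Theorem 1.3 does not hold component by component, and we do not determine which components realize it. For example, $\Omega^2\mathcal M_1(10;-5,-5)$ has two components, of rotation numbers $1$ and $5$. Here $f$ must be the Belyi function of the unique one-vertex triangulation of the torus, so only one component contains finite holonomy.

## 6. Differentials whose poles are double

### 6.1. Non-dihedral holonomy and large degree

*Proof of Theorem 1.4.* We may assume $h\ge1$. Apply Proposition 4.1 at each point of the compact sphere $|r^0|=1$. We obtain one $\eta>0$ such that $U_r$ contains a ball of radius $\eta$ for every allowed $r$ with $|r|=1$. Let $M$ be given by Lemma 3.4.

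Let $\chi$ have residues attained in $\mathcal C$. If it is not dihedral, choose $t$ as in Section 5.1. Then $u=\mathrm{Re}(t\chi)$ has a non-cyclic period group. Its residue vector is allowed, because $r_j(u)=\pm r_k(u)$ only if $r_j(\chi)=\pm r_k(\chi)$. Rescale $u$ so that $|r(u)|=1$. By Lemma 3.4, its orbit meets $U$.

If $\chi$ has period group $\mathbb Z$ and degree $d>pM$, then $|r(\chi)|>M$. The period group of $\chi/|r(\chi)|$ is thus not contained in $\frac1M\mathbb Z$, and the same lemma applies. In both cases Corollary 2.3 concludes the proof, since there are finitely many components. ∎

### 6.2. Dihedral holonomy

*Proof of Theorem 1.5(i).* The product of the peripheral holonomies is trivial in the abelianization $(\mathbb Z/2)^2$ of $D$. Therefore
$$|I_0|\equiv|I_1|\equiv d\pmod 2, \tag{6.1}$$
which is the parity needed to define $\lambda^0$ and $\lambda^1$.

If the holonomy of $\xi$ lies in $D$, then $F=\cos 2\pi z$ is a meromorphic function and
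$$\xi=\frac{dF^2}{4\pi^2(1-F^2)} . \tag{6.2}$$
Its poles have orders $|r_j|$. An odd zero of colour $k$ is mapped to $(-1)^k$ with local degree $a_i+2$.

Since relative periods are local coordinates on the stratum, we can move the even zeros without changing the holonomy. So we may assume that none of them is mapped to $\pm1$. Their local degrees are then $a_i/2+1$, and the remaining points over $\pm1$ have local degree $2$. Thus $F$ has the stated ramification, and (1.1) holds. Conversely, for any $F$ with this ramification, (6.2) defines a differential of type $\mu$ whose holonomy lies in $D$, with the given $|r_j|$ and colours.

We claim that the holonomy is all of $D$ exactly when $F$ is primitive. If it consists of translations, then $F_1=e^{2\pi iz}$ is single-valued and $F=(F_1+1/F_1)/2$. If it contains $z\mapsto m-z$ and has period group $k\mathbb Z$, then $F_1=\cos(2\pi(z-m/2)/k)$ is single-valued and $F=\pm\mathrm{Ch}_k(F_1)$. Conversely, the first kind of factorization makes $\xi$ a square. The second makes it $k^2$ times the differential associated with $F_1$, so its periods lie in $k\mathbb Z$. This proves the claim.

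By Proposition 3.1, the holonomy associated with a primitive $F$ is $\rho$, up to marking and conjugation. ∎

*Proof of Theorem 1.5(ii).* Suppose first that $g\ge1$ and
$$\kappa:=\tfrac12\sum_{a_i\ \mathrm{odd}}a_i=d-\#\lambda^0-\#\lambda^1\le2g-2 .$$
Choose permutations as in (D), and let $\nu'$ be the cycle type of their product. Define $g'$ by $2g'=2g-\kappa-\#\nu'$, so that
$$\sum_{a_i\ \mathrm{even}}a_i/2=2g'-2+p+\#\nu' .$$
If $\kappa<0$, then $g'=g\geq1$. If $\kappa>0$ is odd, then $g'\ge1$. If $\kappa\ge0$ is even, then $g'\ge0$, with equality only for $\kappa=2g-2$. In that last situation there is an odd zero, since otherwise $g=1$ and $h=0$; so $\nu'=(d-1,1)$.

In every case (C) applies with $\delta=1$. It gives a function $f$ with zeros $\nu'$, poles $(|r_j|)$ and other critical points of local degrees $a_i/2+1$.

Take a disc $\Delta$ containing $[-1,1]$ in its interior. Over $\Delta$, use the cover branched at $\pm1$ that is defined by the two permutations. Over the complement of $\Delta$, use the restriction of $f$ to the preimage of the outside of a small disc about $0$. Both boundary covers have type $\nu'$, so they glue to a cover $F$ with the required ramification.

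The outer part is connected, so the whole surface is connected and $F$ is not of the form $(F_1+1/F_1)/2$. By (C), the outer part contains a loop whose image winds once around $\Delta$. So the period group is $\mathbb Z$, and $F$ is primitive.

Now suppose that $d$ is prime. Song, Wen and Zhang [SWZ, Theorem 1.1] prove that every branch datum of prime degree satisfying the Riemann–Hurwitz condition is realized; this preprint is used only here. Apply it to $\lambda^0$, $\lambda^1$, $(|r_j|)$ and the partitions $(a_i/2+1,1,\dots,1)$ for even $a_i$, omitting trivial ones. If the resulting $F$ were not primitive, $F_1$ would have degree one. Then $g=0$ and $\iota\le2$, contrary to $h\ge1$. ∎

**Remark 6.1.** In $\Omega^2\mathcal M_1(1,1,1,1;-2,-2)$, take a dihedral representation with $r=(4,2)$ and two zeros of each colour. Its residues are attained and (1.1) holds. But $F$ would have the well-known exceptional profiles $(3,3),(3,3),(4,2)$. The cubic differential $dF^3/(1-F^2)^2$ would then have divisor $P-Q$ on a torus, with $P\neq Q$, which is impossible. So the degree condition in Theorem 1.4 cannot be removed.

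## 7. Applications

### 7.1. Branched covers

*Proof of Corollary 1.6.* Let $\mu$ have a zero of order $m-2$ for each odd entry $m$, and $s$ double poles. The Riemann–Hurwitz formula says that $\mu$ has sum $4g-4$, and the hypothesis gives $h\ge1$. Prescribe the colour of each zero according to its list.

Define a class $u$ by the coordinates of Section 3.1. Its residue vector is the third partition, and all $\alpha_i$ and $\beta_i$ equal $1$. Take $y_k=1$ or $2$ according as the two zeros inside $Y_k$ have different or equal prescribed colours. The period group is $\mathbb Z$ or $2\mathbb Z$, so the degree is at least $d/2$. For $d$ large, Theorem 1.4 realizes $u$ outside the stated exception, which is (E2).

Conjugate the holonomy into $D$ so that the first zero has its prescribed colour. By the choice of $y$, all zeros but the last then have theirs, and the last does by (6.1). The function $F=\cos2\pi z$ is the required cover. ∎

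### 7.2. Quadratic differentials of finite area

Now $p=0$, so $H=V$. The *volume* of $\chi$ is $\langle\mathrm{Re}\,\chi,\mathrm{Im}\,\chi\rangle$. For a holonomy it is the area of the double cover, and so it is positive.

**Lemma 7.1.** *If $h\ge2$, the image of $\Gamma$ is a lattice in $\mathrm{Sp}(V)$, commensurable with $\mathrm{Sp}(V_{\mathbb Z})$.*

*Proof.* By Lemma 3.2, the image contains $T_w\colon u\mapsto u+k\langle u,w\rangle w$ for every primitive $w\equiv v \pmod{2V_{\mathbb Z}}$, with a fixed $k\neq0$. Write $V_{\mathbb Z}=\mathbb Zv\oplus V'$. For $x\in V'\cap v^\perp$, the vectors $v\pm2x$ are primitive, and
$$T_{v+2x}T_{v-2x}^{-1}(u)=u+4k\big(\langle u,v\rangle x+\langle u,x\rangle v\big).$$
Together with $T_v$, these elements generate a lattice in the unipotent radical of the stabilizer of the line $\mathbb Rv$. The same holds for a second primitive vector $v'\equiv v$ with $\langle v,v'\rangle\ne0$.

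Choose a rational symplectic basis that starts with $v$ and a multiple of $v'$. We have found nontrivial elements in the root groups of $\pm2\varepsilon_1$ and $\pm\varepsilon_1\pm\varepsilon_j$. Their commutators give nontrivial elements in all the other root groups. In rank at least two, integral elements chosen nontrivially in every root group generate a subgroup of finite index, by Tits's theorem [Tit]. ∎

*Proof of Theorem 1.7.* Classes of positive volume, modulo $\mathrm{GL}_2^+(\mathbb R)$, correspond to symplectic planes $W=\mathrm{span}(\mathrm{Re}\,\chi,\mathrm{Im}\,\chi)$ in $V$. The planes realized in $\mathcal C$ form a nonempty $\Gamma$-invariant set, which is open by period coordinates. It suffices to show that $\Gamma W$ is dense when the period group is not a lattice.

The stabilizer $K=\mathrm{Sp}(W)\times\mathrm{Sp}(W^\perp)$ is generated by unipotent elements. It is a maximal connected subgroup of $\mathrm{Sp}(V)$, because the quotient of the Lie algebras is the irreducible $K$-module $W\otimes W^\perp$. By Lemma 7.1 and Ratner's orbit closure theorem [Rat], either $\Gamma K$ is dense in $\mathrm{Sp}(V)$, or $\Gamma\cap K$ is a lattice in $K$.

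In the second case $K$ is defined over $\mathbb Q$, by Borel's density theorem. Since $h\ge3$, the plane $W$ is its only invariant subspace of dimension two, so $W$ is rational. The period group is then a lattice, which was excluded. ∎
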